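\documentclass[10pt,conference]{IEEEtran}

\usepackage{cite}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumerate}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\defeq}{\mathrel{\vcentcolon\equiv}}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathbb V}
\newcommand{\Vord}{\V_{\textup{ord}}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\cewo}{\mathsf{MEWO}_{\mathsf{cov}}}
\newcommand{\Vset}{\mathsf{set}}
\newcommand{\T}{\mathbb T}
\newcommand{\Mar}{\mathrm M}
\newcommand{\seg}{\mathbin{\downarrow}}
\newcommand{\down}{\mathbin{\downarrow^{+}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Type-Theoretic Ordinals Collapse to\\ Set-Theoretic Ordinals}
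\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  De Jong, Kraus, Nordvall Forsberg and Xu proved in homotopy type theory that
  the transitive, extensional and wellfounded relations form the same ordinal as
  the hereditarily transitive sets of the cumulative hierarchy. We give a
  shorter proof that needs no prior theory of ordinals. It performs the
  Mostowski collapse inside one ordinal at a time, and uses no simulations,
  sums, suprema, or recursion on the type of ordinals. That this type is itself
  an ordinal becomes a consequence instead of a prerequisite. The same two
  lemmas yield their second theorem, which identifies arbitrary sets with
  covered marked extensional wellfounded orders. All proofs are constructive and
  predicative.
\end{abstract}

\section{Introduction}

An ordinal can be regarded as a special set or as an ordered structure.
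Constructive set theory takes the first view and, after
Powell~\cite{Powell}, asks for a transitive set of transitive sets. Homotopy
type theory takes the second and asks for a relation that is transitive,
extensional and wellfounded~\cite[\S10.3]{HoTT}. The two views can be compared
within type theory, which contains a model of set theory: the cumulative
hierarchy~\(\V\) of \cite[\S10.5]{HoTT}, a higher inductive version of Aczel's
model~\cite{Aczel}.

De Jong, Kraus, Nordvall Forsberg and Xu~\cite[Thm~33]{JKNX} showed that the
type \(\Ord\) of type-theoretic ordinals and the type \(\Vord\) of set-theoretic
ordinals are isomorphic as ordinals, and hence equal. Their proof builds on a
developed theory of \(\Ord\). The map into \(\V\) is defined by recursion on
\(\Ord\), so \(\Ord\) must first be shown to be wellfounded. Its injectivity
rests on the theory of simulations. The inverse is the rank function, which
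requires sums and suprema of ordinals and a description of their initial
segments.

We show that none of this theory is needed. The elements of a \emph{single}
ordinal can be turned into sets by recursion on that ordinal, which is
Mostowski's collapse~\cite{Mostowski}. In the other direction, a set-theoretic
ordinal is sent to the type of its members, once that type is known to be small.
The two maps are inverse because the collapse is the only isomorphism onto a
downward closed part of \(\V\). The basic properties of \(\Ord\) can then be
read off from \(\Vord\), where they are immediate.

The collapse makes no use of transitivity. In the second part of the paper we
exploit this to obtain the bottom row of the square
\begin{equation}\label{eq:square}
  \begin{tikzcd}
    \Vord \ar[d,hookrightarrow] \ar[r,"\simeq"] & \Ord \ar[d,hookrightarrow] \\
    \V \ar[r,"\simeq"] & \cewo
  \end{tikzcd}
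\end{equation}
where \(\cewo\) is the type of covered marked extensional wellfounded orders, or
covered \emph{mewos}. This is the second main result
of~\cite[Thm~76]{JKNX}. There it is reached through simulations, bounded
simulations, partial simulations, principal markings, singletons and unions of
mewos. Here only the relation that occurs in the statement is ever defined.

\subsection{Summary of contributions}

\begin{itemize}
\item We derive the equality of \(\Ord\) and \(\Vord\)
  (Theorem~\ref{thm:ordinals}) from a size lemma and a collapse lemma. Both are
  proved in full, with one recursion and three short inductions between them.
\item The same proof shows that \(\Ord\) is an ordinal, without an induction on
  \(\Ord\).
\item With one further induction on \(\V\), we derive the equality of \(\V\) and
  \(\cewo\) (Theorem~\ref{thm:sets}).
\end{itemize}

\subsection{Related work}

Both theorems, and the notion of a covered mewo, are due to~\cite{JKNX}. That
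paper also identifies the rank of a set-theoretic ordinal with its type of
members~\cite[Cor~46]{JKNX}, but deduces this from the main theorem. We take the
type of members as the definition of the inverse. Mostowski's lemma appears
in~\cite{JKNX} only in the conclusion, as a possible tool for a comparison
carried out in set theory.

The closest other proof that we know is an Agda development of Escard\'o and de
Jong~\cite{Iterative}, with Gylterud's iterative sets~\cite{Gylterud} in place
of~\(\V\). It already takes the type of members as the inverse, and so avoids
suprema. To our knowledge it still defines the map into sets by recursion on
\(\Ord\), and proves it injective using the theory of \(\Ord\). Our proof
removes this dependency as well, and that is what lets it extend to mewos, for
which the corresponding theory would otherwise have to be built.

We claim no originality for the two lemmas themselves. The proof of
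Lemma~\ref{lem:collapse} is Mostowski's classical argument. Its use to describe
a set by the membership relation on its transitive closure underlies the
comparisons of material and structural set theory by Osius~\cite{Osius},
Shulman~\cite{Shulman} and, recently, Helfer~\cite{Helfer}. For intuitionistic
treatments of wellfounded relations and ordinals, see Grayson~\cite{Grayson} and
Taylor~\cite{Taylor}. Lemma~\ref{lem:size} is essentially
\cite[Lem~10.5.5 and~10.5.6]{HoTT}, and its second part is a case of the
replacement principle of Rijke~\cite{Rijke}. It takes over the control of size
that suprema provide in~\cite{JKNX}, so we prove it rather than quote it. Our
contribution is the observation that, with univalence, these two lemmas suffice
for both theorems.

\subsection{Setting, assumptions, and notation}

Our foundation is that of~\cite{HoTT} and~\cite{JKNX}. We use cumulative
univalent universes \(\U : \U^+\), propositional truncations, set quotients and
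the type \(\V\). We do not use excluded middle, choice or resizing. The symbol
\(\exists\) stands for a truncated \(\Sigma\).

A type \(X\) is \emph{small} if \(\Sigma(Y : \U).\,Y \simeq X\). This is a
proposition: if it has an element \((Y,e)\), it is equivalent to
\(\Sigma(Z : \U).\,Z \simeq Y\), which is contractible by univalence. A
structure is \emph{in \(\U\)} if its carrier and the values of its relations are
types in \(\U\). If these types are only known to be small, then transport gives
an isomorphic structure in \(\U\), which we call the \emph{small copy}.

\subsection{Formalization}

The theorems were formalized in Agda by the authors of~\cite{JKNX}. The proofs
given here have not been machine-checked.

\section{Ordinals and their collapse}\label{sec:ordinals}

We first fix the two notions of ordinal, then prove the two lemmas, and finally
combine them.

\subsection{Ordinals in homotopy type theory}

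\begin{definition}[Ensemble; type-theoretic ordinal]
  Let \(<\) be a proposition-valued relation on a type \(X\).
  \emph{Accessibility} is generated inductively by the rule that \(a\) is
  accessible once all \(b < a\) are. We call \(<\) \emph{wellfounded} if all
  elements are accessible, and \emph{extensional} if elements with the same
  predecessors are equal. When both hold, \(X\) is an
  \emph{ensemble}~\cite{Taylor}. A \emph{(type-theoretic) ordinal} is an
  ensemble whose relation is transitive. The type of ordinals in \(\U\) is
  \(\Ord\).
\end{definition}

Accessibility is a proposition, and a wellfounded relation admits proofs by
induction and definitions by recursion~\cite[\S10.3]{HoTT}. As Escard\'o
observed (see \cite[Rem~4]{JKNX}), the carrier of an ensemble is a set. Indeed,
having the same predecessors is a reflexive proposition-valued relation that
implies identity, and any type with such a relation is a
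set~\cite[Thm~7.2.2]{HoTT}. The axioms above are therefore propositions.

An \emph{isomorphism} \(X \cong Y\) is an equivalence that preserves and
reflects the relation. For ensembles in the same universe, univalence gives
\((X = Y) \simeq (X \cong Y)\).

A subtype of an ensemble is \emph{lower} if it contains all predecessors of its
elements. A lower subtype is again an ensemble: wellfoundedness passes to every
subtype, and extensionality survives because no predecessors are lost.

\begin{definition}[Initial segment; the relation \(<\) on \(\Ord\)]
  For an element \(b\) of an ordinal \(\beta\), the lower subtype
  \(\beta \seg b \defeq \Sigma(a : \beta).\,a < b\) is an ordinal. For
  \(\alpha,\beta : \Ord\), we put
  \[
    \alpha < \beta \;\defeq\; \Sigma(b : \beta).\,\alpha \cong \beta \seg b .
  \]
\end{definition}

We assume nothing about this relation, not even that its values are
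propositions.

\subsection{Ordinals in the cumulative hierarchy}

The cumulative hierarchy \(\V : \U^+\) is the set-truncated higher inductive
type with a point \(\Vset(A,f)\) for all \(A : \U\) and \(f : A \to \V\), and a
path \(\Vset(A,f) = \Vset(B,g)\) whenever \(f\) and \(g\) have the same image.
We use three facts about it from~\cite[\S10.5]{HoTT}. They are the definition of
membership, the path constructor restated in terms of membership, and the
induction principle for propositions.
\begin{enumerate}[(V1)]
\item The set \(\V\) carries a proposition-valued relation \(\in\) such that
  \(v \in \Vset(A,f)\) if and only if \(\exists(a : A).\,f\,a = v\).
\item Elements of \(\V\) with the same members are equal.
\item A family \(P\) of propositions holds on all of \(\V\) if
  \(P(\Vset(A,f))\) follows from \(\forall(a : A).\,P(f\,a)\) for all \(A\) and
  \(f\).
\end{enumerate}
By (V3), when proving a proposition about \(x : \V\) we may assume that \(x\) is
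of the form \(\Vset(A,f)\). Applying (V3) to accessibility shows that \(\in\) is
wellfounded, so \((\V,\in)\) is an ensemble. Subtypes of \(\V\) will always be
ordered by \(\in\).

\begin{definition}[Set-theoretic ordinal; type of members]
  Call \(x : \V\) \emph{transitive} if \(u \in v \in x\) implies \(u \in x\),
  and a \emph{set-theoretic ordinal} if \(x\) and all its members are
  transitive. These form the subtype \(\Vord\) of \(\V\). The \emph{type of
  members} of \(x : \V\) is \(\T x \defeq \Sigma(v : \V).\,v \in x\).
\end{definition}

Thus \(x\) is transitive exactly when \(\T x\) is a lower subtype.

\begin{lemma}\label{lem:Vord}
  The subtype \(\Vord\) is lower and is a type-theoretic ordinal. The same holds
  for \(\T x\) whenever \(x : \Vord\).
\end{lemma}
\begin{proof}
  Let \(y \in x\) with \(x : \Vord\). Then \(y\) is transitive, and so are its
  members, because they are members of \(x\). Hence \(\Vord\) is lower. So
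  \(\Vord\) and \(\T x\) are both ensembles, and \(\in\) is transitive on them
  because their elements are transitive sets.
\end{proof}

\subsection{Size and collapse}

The first lemma takes us from \(\V\) into \(\U\).

\begin{lemma}[Size]\label{lem:size}\leavevmode
  \begin{enumerate}[(i)]
  \item The types \(x = y\) and \(y \in x\) are small for all \(x,y : \V\).
  \item Every map from a small type to \(\V\) has a small image. In particular,
    \(\T x\) is small for all \(x : \V\).
  \end{enumerate}
\end{lemma}
\begin{proof}
  (i) Smallness is a proposition, so we can use (V3) on \(x\) to show that
  \(x = y\) is small for all \(y\). For \(x \equiv \Vset(A,f)\) and
  \(y \equiv \Vset(B,g)\), the proposition \(x = y\) is equivalent to
  \[
    (\forall a.\,\exists b.\,f\,a = g\,b) \times
    (\forall b.\,\exists a.\,f\,a = g\,b)
  \]
  by (V1) and (V2), and this is small by the induction hypothesis. Smallness of
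  \(y \in x\) then follows from (V1).

  (ii) Let \(f : A \to \V\) with \(A : \U\). By (i), the equivalence relation
  \(f\,a = f\,a'\) has a \(\U\)-valued copy \(\sim\). The map that \(f\) induces
  from \(A/{\sim} : \U\) to its image is an injective and surjective map of
  sets, hence an equivalence. By (V1), this image is \(\T(\Vset(A,f))\).
\end{proof}

The second lemma takes us back.

\begin{lemma}[Collapse]\label{lem:collapse}
  Let \(X\) be an ensemble in \(\U\).
  \begin{enumerate}[(i)]
  \item Exactly one map \(c : X \to \V\), the \emph{collapse} \(c_X\), satisfies
    \begin{equation}\label{eq:collapse}
      v \in c\,a \;\leftrightarrow\; \exists(b < a).\,c\,b = v
    \end{equation}
    for all \(a : X\) and \(v : \V\).
  \item A map \(X \to \V\) satisfies \eqref{eq:collapse} if and only if it is an
    isomorphism onto a lower subtype of \(\V\).
  \end{enumerate}
\end{lemma}
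\begin{proof}
  (i) By recursion on \(X\), there is a map \(c\) with
  \[
    c\,a = \Vset\bigl(\Sigma(b : X).\,b < a,\ \lambda(b,p).\,c\,b\bigr),
  \]
  and it satisfies \eqref{eq:collapse} by (V1). If two solutions of
  \eqref{eq:collapse} agree on all \(b < a\), then they agree at \(a\) by (V2).
  By induction, they agree everywhere.

  (ii) Suppose that \(c\) satisfies \eqref{eq:collapse}. Then \(c\) preserves
  the relation and its image is lower. We show by induction on \(a\) that
  \(c\,a = c\,a'\) implies \(a = a'\) for all \(a'\). By \eqref{eq:collapse},
  every \(b < a\) has \(c\,b = c\,b'\) for some \(b' < a'\), and every
  \(b' < a'\) has \(c\,b = c\,b'\) for some \(b < a\). In both cases \(b = b'\)
  by the induction hypothesis at \(b\). So \(a\) and \(a'\) have the same
  predecessors, and are equal. Now that \(c\) is injective,
  \eqref{eq:collapse} shows that \(c\,b \in c\,a\) implies \(b < a\). Thus \(c\)
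  is an isomorphism onto its image.

  Conversely, let \(c\) be an isomorphism onto a lower subtype. Every member of
  \(c\,a\) is then of the form \(c\,b\), and \(c\,b \in c\,a\) holds exactly
  when \(b < a\). This is \eqref{eq:collapse}.
\end{proof}

\subsection{The two notions of ordinal coincide}

\begin{definition}[\(\Phi\) and \(\Psi\)]
  For \(\alpha : \Ord\), let \(\Phi\,\alpha \defeq \Vset(\alpha,c_\alpha)\). For
  \(x : \Vord\), let \(\Psi\,x : \Ord\) be the small copy of the ordinal
  \(\T x\), which exists by Lemmas~\ref{lem:Vord} and~\ref{lem:size}.
\end{definition}

\begin{theorem}\label{thm:ordinals}
  The structure \((\Ord,<)\) is an ordinal, and \(\Psi\) is an isomorphism
  \((\Vord,\in) \cong (\Ord,<)\) with inverse \(\Phi\). Consequently, the two
  ordinals are equal.
\end{theorem}
\begin{proof}
  Let \(\alpha : \Ord\) have collapse \(c\). By (V1), the image of \(c\) is
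  \(\T(\Phi\,\alpha)\). So Lemma~\ref{lem:collapse} says that \(\Phi\,\alpha\)
  is transitive and that \(\alpha \cong \T(\Phi\,\alpha)\). Each member \(c\,a\)
  is transitive too: if \(u \in v \in c\,a\), then \(v = c\,b\) and
  \(u = c\,d\) with \(d < b < a\), so \(d < a\) and \(u \in c\,a\). Hence
  \(\Phi\,\alpha : \Vord\), and \(\Psi(\Phi\,\alpha) = \alpha\) by univalence.

  Let \(x : \Vord\). Since \(\T x\) is lower, the isomorphism
  \(\Psi\,x \cong \T x\) is the collapse of \(\Psi\,x\), by
  Lemma~\ref{lem:collapse}. So \(\Phi(\Psi\,x)\) has the same members as \(x\),
  and equals \(x\). Thus \(\Psi\) is an equivalence with inverse \(\Phi\).

  To compare the relations, let \(x,y : \Vord\). If \(z \in y\), then every
  member of \(z\) is a member of \(y\), so
  \((\T y) \seg z \cong \T z \cong \Psi\,z\). Therefore
  \begin{equation}\label{eq:order}
    \begin{aligned}
      (\Psi\,x < \Psi\,y)
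      &\;\simeq\; \Sigma(z : \T y).\,\Psi\,x \cong \Psi\,z \\
      &\;\simeq\; \Sigma(z : \T y).\,x = z \\
      &\;\simeq\; (x \in y).
    \end{aligned}
  \end{equation}
  The second step uses univalence and that \(\Psi\) is an equivalence, and the
  third contracts a singleton. So \(\Psi\) carries \(\in\) to \(<\). By
  Lemma~\ref{lem:Vord}, it follows that \(<\) is proposition-valued,
  wellfounded, extensional and transitive. Univalence of \(\U^+\) turns the
  isomorphism into an equality.
\end{proof}

\subsection{Revisiting simulations and rank}

The notions that we avoided are easily recovered. A map
\(f : \alpha \to \beta\) is a \emph{simulation} if, for every \(a\), the
predecessors of \(f\,a\) are exactly the elements \(f\,b\) with \(b < a\).

\begin{corollary}
  For \(\alpha,\beta : \Ord\), there is a simulation \(\alpha \to \beta\) if and
  only if \(\Phi\,\alpha \subseteq \Phi\,\beta\).
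\end{corollary}
\begin{proof}
  If \(f\) is a simulation, then \(c_\beta \circ f\) satisfies
  \eqref{eq:collapse}. It therefore equals \(c_\alpha\), which gives the
  inclusion. Conversely, an inclusion
  \(\T(\Phi\,\alpha) \to \T(\Phi\,\beta)\) is a simulation because its domain is
  lower, and we transport it along the two collapses.
\end{proof}

\begin{remark}
  There is at most one isomorphism between two ensembles, since isomorphisms
  that agree below \(a\) send \(a\) to elements with the same predecessors. Our
  \(\Phi\) and \(\Psi\) are thus the isomorphisms constructed in~\cite{JKNX}. In
  particular, \(\Psi\) is the rank function restricted to \(\Vord\).
\end{remark}

\section{From ordinals to all sets}\label{sec:sets}

For an arbitrary \(x : \V\), the subtype \(\T x\) need not be lower. We replace
it by the least lower subtype containing it, and record which elements belonged
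to \(\T x\). Below, \(<^+\) and \(<^*\) are the proposition-valued transitive
and reflexive-transitive closures of a relation \(<\), given by the existence of
finite chains.

\subsection{Mewos and their initial segments}

The next two definitions are those of \cite[Defs~47, 52 and~54]{JKNX}.

\begin{definition}[Mewo]
  A \emph{mewo} is an ensemble \(X\) together with a proposition-valued
  predicate, whose total type \(\Mar_X\) is the type of \emph{marked} elements.
  It is \emph{covered} if each \(a : X\) satisfies \(a <^* m\) for some marked
  \(m\). The type of covered mewos in \(\U\) is \(\cewo\).
\end{definition}

Isomorphisms of mewos must also preserve and reflect the marking. Univalence
again gives \((X = Y) \simeq (X \cong Y)\).

\begin{definition}[Initial segment; the relation \(<\) on \(\cewo\)]
  For an element \(a\) of an ensemble \(X\), the mewo \(X \down a\) is the lower
  subtype \(\Sigma(b : X).\,b <^+ a\), with \(b\) marked if \(b < a\). For
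  \(X,Y : \cewo\), we put
  \[
    X < Y \;\defeq\; \Sigma(m : \Mar_Y).\,X \cong Y \down m .
  \]
\end{definition}

\begin{lemma}\label{lem:closure}
  Let \(x : \V\).
  \begin{enumerate}[(i)]
  \item The mewo \(\V \down x\) is covered.
  \item If \(z \in x\), then \((\V \down x) \down z \cong \V \down z\).
  \item The mewo \(\V \down x\) has a small copy.
  \end{enumerate}
\end{lemma}
\begin{proof}
  An \(\in\)-chain that ends in a lower subtype lies entirely in that subtype.
  For (i), apply this to a chain \(v \in^* m\) with \(m \in x\), which exists
  whenever \(v \in^+ x\). For (ii), apply it to the chains ending in \(z\). The
  two sides then have the same elements, and both mark the members of \(z\).

  For (iii), the relation and the marking have small values by
  Lemma~\ref{lem:size}(i). We show that the carrier is small using (V3). We have
  \(v \in^+ \Vset(A,f)\) if and only if there exists \(a : A\) with \(v = f\,a\)
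  or \(v \in^+ f\,a\). So the carrier of \(\V \down \Vset(A,f)\) is the image of
  the corresponding map
  \[
    \bigl(\Sigma(a : A).\,\mathbf 1 + (\V \down f\,a)\bigr) \to \V .
  \]
  Its domain is small by the induction hypothesis, and
  Lemma~\ref{lem:size}(ii) applies.
\end{proof}

\subsection{Sets and covered mewos coincide}

We reuse the names \(\Phi\) and \(\Psi\). For \(X : \cewo\), let
\[
  \Phi\,X \;\defeq\; \Vset(\Mar_X,\ \lambda m.\,c_X\,m),
\]
and for \(x : \V\), let \(\Psi\,x : \cewo\) be the small copy of
\(\V \down x\).

\begin{theorem}\label{thm:sets}
  The map \(\Psi\) is an isomorphism \((\V,\in) \cong (\cewo,<)\) with inverse
  \(\Phi\). With all elements marked, the two structures are equal as covered
  mewos. Moreover, the square \eqref{eq:square} commutes, where an ordinal is
  made into a mewo by marking all its elements.
\end{theorem}
\begin{proof}
  Let \(X : \cewo\) have collapse \(c\). The image of \(c\) is lower and
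  contains the members of \(\Phi\,X\), so it contains every
  \(v \in^+ \Phi\,X\). Conversely, each \(a : X\) has \(a <^* m\) for some
  marked \(m\), and then \(c\,a \in^* c\,m \in \Phi\,X\). The image of \(c\) is
  therefore \(\V \down \Phi\,X\). Since \(c\) is injective, \(c\,a \in \Phi\,X\)
  holds exactly when \(a\) is marked. So \(c\) is an isomorphism of mewos
  \(X \cong \V \down \Phi\,X\), and \(\Psi(\Phi\,X) = X\).

  Let \(x : \V\). Since \(\V \down x\) is lower, the isomorphism
  \(\Psi\,x \cong \V \down x\) is the collapse of \(\Psi\,x\). It sends the
  marked elements onto the members of \(x\), so \(\Phi(\Psi\,x) = x\).

  The marked elements of \(\V \down y\) form the type \(\T y\), and the initial
  segment at \(z : \T y\) is isomorphic to \(\Psi\,z\) by
  Lemma~\ref{lem:closure}(ii). Hence the calculation \eqref{eq:order} applies
  unchanged, and \(\Psi\) carries \(\in\) to \(<\). It follows that \(\cewo\) is
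  an ensemble, like \(\V\). An ensemble with all elements marked is covered, and
  univalence of \(\U^+\) gives the equality.

  Finally, for an ordinal with all elements marked, the two definitions of
  \(\Phi\) give sets with the same members. So the square commutes.
\end{proof}

\section{Conclusion}

Both identifications of~\cite{JKNX} follow from two facts: the members of a set
form a small type, and an ensemble in \(\U\) is isomorphic to a lower subtype of
\(\V\) in exactly one way. The order structure of \(\Ord\) and of \(\cewo\) need
not be studied beforehand, because it is inherited from membership.

Since the proofs use \(\V\) only through (V1)--(V3), they apply to any
presentation of the cumulative hierarchy with these properties. A natural next
step is to formalize them, and to see how much of an existing library on
ordinals is best obtained by transport along the collapse.

\end{document}
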